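\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\ov}{\overline}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}

\begin{center}
{\Large\bf A short proof of the sharp minimal support\\[2pt]
inequality for Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\smallskip

De Carli, Edward, Hudson and Leckband found the sharp lower bound for
$\|V_+\|_r$ when $-\Delta u=Vu$ has a nontrivial solution in
$W^{1,2}_0(D)$, and showed that Sobolev extremals attain it. We give a
simpler proof of their theorem. One application of the Riesz
representation theorem shows both that extremals exist and that they
solve the equation. Neither weak compactness nor a first variation is
needed.

\medskip\noindent
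{\bf Mathematics Subject Classification:} Primary 35J10; Secondary 35P15, 46E35.

\section{Introduction}

We give a short proof of the sharp lower bound on the size of a
potential $V$ for which the Schr\"odinger equation
\begin{equation}\label{Sch}
-\Delta u=V(x)u,\qquad x\in D,
\end{equation}
has a nonzero solution vanishing on the boundary. Here $D\subset\R^n$,
$n\ge1$, is an arbitrary bounded domain, $V$ is real, and
$V_+=\max\{V,0\}$. We work in the complex Hilbert space
$H=W^{1,2}_0(D)$, the completion of $C_0^\infty(D)$ for the inner product
$\langle u,v\rangle=\int_D\nabla u\cdot\nabla\ov v\,dx$. A function
$u\in H$ solves \eqref{Sch} if
\begin{equation}\label{weak}
\langle u,v\rangle=\int_D Vu\,\ov v\,dx
\qquad\mbox{for all } v\in C_0^\infty(D).
\end{equation}

Let $\max\{1,\frac n2\}<r\le\infty$ and $\frac1q+\frac1r=1$. (The endpoint
$n=r=1$ is treated in Section 3.) Set
\begin{equation}\label{sob}
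K=K_q(D)=\sup_{0\ne v\in H}\frac{\|v\|_{2q}}{\|\nabla v\|_2},
\end{equation}
and call $u_*$ an {\it extremal} if it attains this supremum. We use the
classical Rellich--Kondrachov theorem: {\it $K$ is finite, and every
bounded sequence in $H$ has a subsequence that converges in $L^{2q}(D)$.}

The following is the main result of De Carli, Edward, Hudson and Leckband
\cite[Theorem 1.1]{DEHL}.

\begin{Thm}\label{Main}
If $V\in L^r(D)$ and \eqref{Sch} has a nonzero solution $u\in H$, then
\begin{equation}\label{main}
K^2\|V_+\|_r\ge1.
\end{equation}
Extremals for \eqref{sob} exist. Every extremal $u_*$ solves \eqref{Sch} with
\begin{equation}\label{V}
V=\frac{\|\nabla u_*\|_2^2}{\|u_*\|_{2q}^{2q}}\,|u_*|^{2q-2},
\end{equation}
and this potential gives equality in \eqref{main}.
\end{Thm}

When $q=1$, we read $|u_*|^{2q-2}$ as $1$. All parts of the proof rest on
one estimate. Since $\frac1r+\frac1{2q}+\frac1{2q}=1$, H\"older's inequality
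and \eqref{sob} give, for $V\in L^r(D)$, $f\in L^{2q}(D)$ and $v\in H$,
\begin{equation}\label{Hol}
\int_D|Vfv|\,dx\le\|V\|_r\|f\|_{2q}\|v\|_{2q}
\le K\|V\|_r\|f\|_{2q}\|\nabla v\|_2 .
\end{equation}
The first inequality holds for all $v\in L^{2q}(D)$.

To prove \eqref{main}, note that by \eqref{Hol} both sides of \eqref{weak}
are continuous in $v\in H$. So we may take $v=u$, and
\begin{equation}\label{chain}
0<\|\nabla u\|_2^2=\int_DV|u|^2dx\le\int_DV_+|u|^2dx
\le K^2\|V_+\|_r\|\nabla u\|_2^2 .
\end{equation}
This line is not new. It is the {\it minimal support sequence} of
\cite{DEHL}, where it is traced to earlier work of De Carli and Hudson.

\medskip
The work in Theorem \ref{Main} lies in the remaining assertions, and it is
their proof that we simplify. In \cite{DEHL}, and in its extension to the
$p$-Laplacian \cite{EHL}, they take two separate arguments. The first
obtains an extremal by weak compactness, identifies a weak limit with a
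strong one, and passes to the absolute value. The second differentiates
the Sobolev quotient at this non-negative extremal, which requires a
justification for differentiating under the integral sign. We replace both
by a single step: we solve one linear Dirichlet problem and expand a
square. This step applies directly to every extremal, real or complex.

\medskip
Bounds like \eqref{main} are also known as Lyapunov inequalities. Ca\~nada,
Montero and Villegas \cite{CMV} studied them on regular domains by
variational methods, and the value $K^{-2}$ of the Dirichlet constant is
recorded in \cite[Section 1]{CV}. Choosing $V$ so that H\"older's
inequality is an equality is the usual link between optimal potentials and
Sobolev extremals; see Carlen, Frank and Lieb \cite[Section 2.2]{CFL}.

Our linear problem is one step of inverse iteration, or the nonlinear power
method; see Boyd \cite{B}, Ercole \cite{E}, and Hynd and Lindgren \cite{HL}.
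It is shown in \cite{HL} that this step reproduces a minimizer of the
Rayleigh quotient up to a factor. Kalachev and Sadov \cite{KS} apply a
similar map to maximizing sequences for convolution operators. The square
we expand is the Hilbert space case of a familiar principle: in a uniformly
convex space, unit vectors that asymptotically norm a fixed nonzero
functional converge. We claim none of these ideas, only their combination
into the proof below.

\medskip
Section 2 finishes the proof of Theorem \ref{Main}, and Section 3 covers the
endpoint in one dimension. The appendix recalls a proof of the
Rellich--Kondrachov theorem. That theorem is also used in \cite{DEHL}, and a
reader who accepts it can skip the appendix.

\section{The Schr\"odinger equation}

\subsection{Limits of maximizing sequences}

\begin{Lemma}\label{Key}
Let $u_k\in H$ with $\|\nabla u_k\|_2=1$. Suppose that $u_k\to f$ in
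$L^{2q}(D)$ and $\|f\|_{2q}=K$, and put $V=K^{-2q}|f|^{2q-2}$. Then
$f\in H$, $\|\nabla f\|_2=1$, $-\Delta f=Vf$, and $K^2\|V\|_r=1$.
\end{Lemma}

\noindent{\it Proof.} If $q>1$ then $(2q-2)r=2q$, and if $q=1$ then
$V=K^{-2}$. In either case,
\begin{equation}\label{two}
\|V\|_r=K^{-2},\qquad \int_DV|f|^2dx=1 .
\end{equation}
By \eqref{Hol}, the conjugate-linear functional
$v\mapsto\int_DVf\,\ov v\,dx$ has norm at most $K\cdot K^{-2}\cdot K=1$ on
$H$. The Riesz representation theorem gives $w\in H$ with
$\|\nabla w\|_2\le1$ and
\begin{equation}\label{Riesz}
\langle w,v\rangle=\int_DVf\,\ov v\,dx\qquad\mbox{for all } v\in H.
\end{equation}
Take $v=u_k$. Since $u_k\to f$ in $L^{2q}(D)$, \eqref{Hol} and \eqref{two}
show that $\langle w,u_k\rangle\to\int_DV|f|^2dx=1$. Hence
$$
\|\nabla(w-u_k)\|_2^2\le2-2\,{\rm Re}\,\langle w,u_k\rangle\to0 .
$$
So $u_k\to w$ in $H$, and therefore also in $L^{2q}(D)$. Thus $f=w$ is a
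unit vector of $H$, and \eqref{Riesz} says that $-\Delta f=Vf$. $\Box$

\subsection{End of the proof of Theorem \ref{Main}}

Choose $u_k\in H$ with $\|\nabla u_k\|_2=1$ and $\|u_k\|_{2q}\to K$. By the
Rellich--Kondrachov theorem a subsequence converges in $L^{2q}(D)$, and by
Lemma \ref{Key} its limit is an extremal.

Now let $u_*$ be any extremal. The potential \eqref{V} does not change when
$u_*$ is multiplied by a nonzero constant, so we may assume
$\|\nabla u_*\|_2=1$. Then $\|u_*\|_{2q}=K$ and
$V=V_+=K^{-2q}|u_*|^{2q-2}$. Lemma \ref{Key}, applied to the constant
sequence $u_k=u_*$, gives \eqref{Sch} and equality in \eqref{main}. $\Box$

\medskip\noindent
{\it Remark.} In \cite{DEHL} the potential \eqref{V} comes out of the
Euler--Lagrange computation, and is then found to give equality in
H\"older's inequality. Here the order is reversed. The lemma uses only the
two identities \eqref{two}, so equality in H\"older's inequality forces the
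differential equation.

\section{The endpoint in one dimension}

Let $D$ be a bounded interval, $r=1$ and $q=\infty$. Each $v\in H$ vanishes
at the endpoints of $D$ and satisfies
$|v(x)-v(y)|\le|x-y|^{1/2}\|v'\|_2$, so $K$ is finite. Then \eqref{Hol} and
\eqref{chain} prove \eqref{main} for $V\in L^1(D)$. They also prove it when
$V\,dx$ is replaced by a finite signed measure and $\|\cdot\|_1$ by the total
variation.

Formula \eqref{V} has no meaning here, and equality in \eqref{main} requires
a measure \cite[Theorem 4.1]{DEHL}. Our argument produces one. By the
Arzel\`a--Ascoli theorem, some normalized maximizing sequence converges
uniformly to a function $f$, and $|f(z)|=\|f\|_\infty=K$ for some $z\in D$.
The measure $V=K^{-2}\delta_z$ satisfies \eqref{two}. The rest of the proof of
Lemma \ref{Key} is unchanged, and shows that $f$ is an extremal with
$-f''=Vf$.

\section{Appendix}

We recall a standard Fourier proof of the Rellich--Kondrachov theorem in the
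form stated in Section 1; compare Pego \cite{P}. Constants $C$ depend only
on $D$ and $r$.

Suppose $|x|\le L$ on $D$. For $v\in C_0^\infty(D)$,
$$
\|v\|_2^2=-\int_Dx_1\,\partial_{x_1}|v|^2dx\le2L\|v\|_2\|\nabla v\|_2 ,
$$
so $\|v\|_1\le C\|v\|_2\le C\|\nabla v\|_2$ on $H$. Hence, for $v\in H$, the
function $\hat v(\xi)=\int_Dv(x)e^{-2\pi ix\cdot\xi}dx$ satisfies
\begin{equation}\label{equi}
\|\hat v\|_\infty+\|\nabla\hat v\|_\infty\le C\|\nabla v\|_2 .
\end{equation}
Let $s\in(1,2]$ be conjugate to $2q$, so that $\frac1s=\frac12+\frac1{2r}$.
Because $2r>n$, the norm of $|\xi|^{-1}$ in $L^{2r}(\{|\xi|>R\})$ is
$CR^{\frac n{2r}-1}$. We apply the Hausdorff--Young inequality, then
H\"older's inequality on $\{|\xi|>R\}$, and Plancherel's identity
$2\pi\|\,|\xi|\hat v\|_2=\|\nabla v\|_2$. This gives
\begin{equation}\label{split}
\|v\|_{2q}\le\|\hat v\|_s\le CR^{\frac ns}\sup_{|\xi|\le R}|\hat v(\xi)|
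+CR^{\frac n{2r}-1}\|\nabla v\|_2 .
\end{equation}
With $R=1$, \eqref{equi} and \eqref{split} show that $K<\infty$.

If $\{u_k\}$ is bounded in $H$, then by \eqref{equi} and the
Arzel\`a--Ascoli theorem we may pass to a subsequence for which $\hat u_k$
converges locally uniformly. Put $v=u_j-u_k$ in \eqref{split}, let
$j,k\to\infty$, and then let $R\to\infty$. It follows that this subsequence
is Cauchy in $L^{2q}(D)$. $\Box$

\begin{thebibliography}{DEHL}

\bibitem[B]{B} D. W. Boyd, {\it The power method for $\ell^p$ norms},
Linear Algebra Appl. 9 (1974), 95--101.

\bibitem[CFL]{CFL} E. A. Carlen, R. L. Frank and E. H. Lieb, {\it Stability
estimates for the lowest eigenvalue of a Schr\"odinger operator},
arXiv:1301.5032.

\bibitem[CMV]{CMV} A. Ca\~nada, J. A. Montero and S. Villegas, {\it Lyapunov
inequalities for partial differential equations}, J. Funct. Anal. 237
(2006), 176--193.

\bibitem[CV]{CV} A. Ca\~nada and S. Villegas, {\it An applied mathematical
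excursion through Lyapunov inequalities, classical analysis and differential
equations}, arXiv:1110.0921.

\bibitem[DEHL]{DEHL} L. De Carli, J. Edward, S. Hudson and M. Leckband,
{\it Minimal support results for Schr\"odinger equations}, arXiv:1302.4335.

\bibitem[E]{E} G. Ercole, {\it Solving an abstract nonlinear eigenvalue
problem by the inverse iteration method}, arXiv:1708.00116.

\bibitem[EHL]{EHL} J. Edward, S. Hudson and M. Leckband, {\it Existence
problems for the $p$-Laplacian}, arXiv:1302.4327.

\bibitem[HL]{HL} R. Hynd and E. Lindgren, {\it Approximation of the least
Rayleigh quotient for degree $p$ homogeneous functionals}, arXiv:1602.04700.

\bibitem[KS]{KS} G. Kalachev and S. Sadov, {\it On maximizers of convolution
operators in $L_p$ spaces}, arXiv:1712.08836.

\bibitem[P]{P} R. L. Pego, {\it Compactness in $L^2$ and the Fourier
transform}, Proc. Amer. Math. Soc. 95 (1985), 252--254.

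\end{thebibliography}

\end{document}
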